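\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nat}{\mathbb N}
\newcommand{\baire}{{}^{\nat}\nat}
\newcommand{\cantor}{{}^{\nat}2}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\setdef}{\;|\;}
\newcommand{\powerset}{\mathcal P}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ed}{e}

\title[Closed maximal eventually different families for analytic ideals]{On closed maximal eventually different families for analytic ideals}
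\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every analytic ideal $\I$ on $\nat$ has a closed maximal $\I$-eventually different family, and the family can be taken $\Pi^0_1$ when $\I$ is $\Sigma^1_1$. This is sharp: some coanalytic ideal has no such family, not even an analytic one.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{A}
Let $\I$ be an ideal on $\nat$; ideals are always proper and contain the ideal $\Fin$ of finite sets. For $f,g\in\baire$ put $[f=g]=\{n\setdef f(n)=g(n)\}$. A set $\E\subseteq\baire$ is \emph{$\I$-eventually different} if $[f=g]\in\I$ for all distinct $f,g\in\E$. If moreover for each $h\in\baire$ there is $g\in\E$ with $[h=g]\notin\I$, then $\E$ is a \emph{maximal} $\I$-eventually different family, or an \emph{$\I$-medf}. The classical notion is the case $\I=\Fin$.

\medskip

Horowitz and Shelah \cite{HS} discovered that there is a Borel $\Fin$-\emph{medf}. Schrittesser brought the complexity down as far as it can go.

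\begin{thm}[\cite{S1}; see also \cite{S2}]\label{t.fin}
The ideal $\Fin$ has a $\Pi^0_1$ maximal eventually different family.
\end{thm}

This raises the question for which other ideals the same is true. He, Luo, Schrittesser and Zhang \cite{HLSZ} obtained closed $\I$-\emph{medf}s for the $F_\sigma$ ideals and the Fubini powers $\Fin^\alpha$, $\alpha<\omega_1$. Recently He, Zhou and Zhuang \cite{HZZ} did so for the $\mathbf\Sigma^0_3$ ideals and the weakly Farah ideals, a class of $\mathbf\Pi^0_3$ ideals which contains the analytic P-ideals. Both papers proceed by showing that the ideals in question are \emph{uniformly weakly Ramsey}, meaning that certain homogeneous sets can be selected by a Borel function. To our knowledge, the question has remained open even for arbitrary $\mathbf\Pi^0_3$ ideals.

\medskip

We show that definability of the ideal is all that is needed.

\begin{thm}\label{t.main}
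Every $\Sigma^1_1$ ideal $\I$ has a $\Pi^0_1$ $\I$-medf. The same holds relative to any real; thus every analytic ideal $\I$ has a closed $\I$-medf.
\end{thm}

The hypothesis cannot be relaxed to the dual class, nor therefore to the Baire property.

\begin{thm}\label{t.coanalytic}
There is a coanalytic ideal $\I$ for which no analytic set is an $\I$-medf.
\end{thm}

In proving Theorem~\ref{t.main} we never select a homogeneous set. Instead, all candidates are used at once, each together with a certificate that it does no harm. The candidates are kept almost disjoint by requiring each to lie in a part of $\nat$ which spells out its own certificate. The main point (Lemma~\ref{l.main}) is that this circular requirement can be met by a set outside $\I$.

\medskip

{\it Note:}
The plan of overwriting a tree-like family with pieces of arbitrary functions is from \cite{HS}. Our Lemma~\ref{l.recipe} descends from \cite[Lemma~2.5]{S1} and \cite[Lemma~3.1]{HLSZ}. Indexing the family by pairs $(h,c)$, with $c$ recorded in an almost disjoint set, is an idea from \cite{S2}, and the use of the Jalali-Naini--Talagrand theorem follows \cite{HLSZ}. The case distinction in Lemma~\ref{l.main} was suggested by the circle of arguments showing that analytic $\sigma$-ideals of compact sets are $G_\delta$; see \cite{KLW}. Section~\ref{s.mangling} is an effective form of \cite[Theorem~6.2]{HLSZ}, which goes back to \cite[Section~4]{S1}.

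\medskip

\paragraph{B}
We work in ZFC and use the notation of \cite{K,M}. A number $n$ is identified with $\{0,\dots,n-1\}$ and $\powerset(\nat)$ with $\cantor$. We write $\lh(s)$ for the length of a sequence, $s\conc t$ for concatenation, and $s\subseteq t$ if $s$ is an initial segment of $t$. Fix a recursive bijection $\#\colon{}^{<\nat}\nat\to\nat$ and a recursive bijection $\langle\cdot,\cdot\rangle\colon\nat^2\to\nat$ with $\langle k,j\rangle\geq k$.

Besides textbook material we quote three results, each of which relativizes.
\begin{enumerate}[label=(F\arabic*),ref=F\arabic*]
\item\label{f.talagrand} If an ideal has the Baire property, there is a partition of $\nat$ into finite intervals such that no member of the ideal contains infinitely many of them (Jalali-Naini \cite{JN}, Talagrand \cite{T}).
\item\label{f.kechris} Suppose $A\subseteq\baire$ is $\Sigma^1_1$ and there is a sequence $(f_i)_{i\in\nat}$ such that each member of $A$ is pointwise below some $f_i$. Then there is such a sequence which is $\Delta^1_1$ (Kechris \cite{K77}).
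\item\label{f.injective} Each $\Delta^1_1$ set is of the form $\pi[D]$, where $D\subseteq\baire$ is $\Pi^0_1$ and $\pi$ is a recursive map on $\baire$ which is injective on $D$ (see \cite[4A.7 and 4D.9]{M}).
\end{enumerate}

\medskip

\paragraph{C}
Section~\ref{s.recipe} reduces the construction of an $\I$-\emph{medf} to finding a function with three properties. In Section~\ref{s.construction} we find such a function which is $\Delta^1_1$, and in Section~\ref{s.mangling} we turn the resulting family into a $\Pi^0_1$ one. Section~\ref{s.coanalytic}, which can be read independently, proves Theorem~\ref{t.coanalytic}.

\section{A recipe with a parameter}\label{s.recipe}

Throughout this section and the next, $\I$ is a $\Sigma^1_1$ ideal. We begin with a supply of sets outside $\I$.

\begin{lem}\label{l.intervals}
There is a $\Delta^1_1$ partition $(Q_k)_{k\in\nat}$ of $\nat$ into finite intervals such that no member of $\I$ contains infinitely many $Q_k$.
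\end{lem}

\begin{proof}
For $X\in\I$ let $\gamma_X(m)$ be the least $n\geq m$ with $n\notin X$. The set $\{\gamma_X\setdef X\in\I\}$ is $\Sigma^1_1$. Take a partition as in \eqref{f.talagrand} and let $f(m)$ be the maximum of the first of its intervals which is disjoint from $m$. Then each $\gamma_X$ is pointwise below a finite modification of $f$. So \eqref{f.kechris} provides a $\Delta^1_1$ sequence $(f_i)_i$ such that each $\gamma_X$ is below some $f_i$. Put $m_0=0$,
\[
m_{k+1}=m_k+1+\max_{i\leq k}f_i(m_k),
\]
and $Q_k=[m_k,m_{k+1})$. If $X\in\I$, then $\gamma_X(m_k)\in Q_k\setminus X$ for all large $k$.
\end{proof}

Our family will be a modification of the following one, which is indexed by a compact space.

\begin{dfn}
For $y\in\cantor$ define $\ed(y)\in\baire$ by $\ed(y)(n)=\sum_{i<n}y(i)2^i$. For $h\in\baire$ and $t\in{}^{<\nat}2$ let
\[
A^h_y=[h=\ed(y)],\qquad A^h_t=\bigcup\{A^h_y\setdef t\subseteq y\in\cantor\}.
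\]
\end{dfn}

Since $\ed(y)(n)=\ed(y')(n)$ exactly when $y\res n=y'\res n$, the functions $\ed(y)$ are pairwise eventually different, and
\begin{equation}\label{e.tree}
t\not\subseteq y\ \Longrightarrow\ A^h_y\cap A^h_t\subseteq\lh(t).
\end{equation}

Next we reserve for each $h$ a part of $\nat$ arranged as a ternary tree of intervals. Let $\Sigma=\{0,1,*\}$, where $*$ is another name for $2$; it will serve as a punctuation mark.

\begin{dfn}
Let $h\in\baire$. For $u\in{}^{<\nat}\Sigma$ and for $c$ a finite or infinite sequence from $\Sigma$, put
\[
P^h_u=Q_{\#((h\res\lh(u))\conc u)},\qquad R^h_u=\bigcup_{v\supseteq u}P^h_v,\qquad B^h(c)=\bigcup_{v\subseteq c}P^h_v,
\]
where $v$ ranges over ${}^{<\nat}\Sigma$. Write $R^h$ for $R^h_\emptyset$.
\end{dfn}

\begin{rem}\label{r.blocks}
The following are immediate.
\begin{enumerate}[(i)]
\item $R^h\cap R^{h'}$ is finite if $h\neq h'$, and $R^h_u\cap R^h_{u'}=\emptyset$ if $u,u'$ are incomparable.
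\item $B^h(u)$ is finite for finite $u$, and $B^h(c)\subseteq B^h(u)\cup R^h_u$ if $u\subseteq c$.
\item $B^h(c)\notin\I$ for every $c\in{}^\nat\Sigma$.
\end{enumerate}
\end{rem}

Let $\kappa\colon\baire\times{}^\nat\Sigma\to\cantor$ be the injection given by
\[
\kappa(h,c)=0^{h(0)}\,1\,0^{c(0)}\,1\,0^{h(1)}\,1\,0^{c(1)}\,1\cdots.
\]
When $y=\kappa(h,c)$, we shall overwrite $\ed(y)$ with $h$ on a set $C(h,c)$. The next lemma says what is required of these sets.

\begin{lem}\label{l.recipe}
Suppose $C\colon\baire\times{}^\nat\Sigma\to\powerset(\nat)$ has the following properties for every $h\in\baire$.
\begin{enumerate}[label=(\Alph*),ref=\Alph*]
\item\label{c.located} For all $c$, we have $C(h,c)\subseteq R^h$, and $C(h,c)\setminus R^h_v\in\I$ for each finite $v\subseteq c$.
\item\label{c.safe} For all $c$ and all $y\in\cantor$, we have $C(h,c)\cap A^h_y\in\I$.
\item\label{c.large} If $R^h\cap A^h_y\in\I$ for all $y\in\cantor$, then $C(h,c)\notin\I$ for some $c$.
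\end{enumerate}
For $y\in\cantor$ define
\[
g_y(n)=\begin{cases}
h(n)&\text{if $y=\kappa(h,c)$ and $n\in C(h,c)$,}\\
\ed(y)(n)&\text{otherwise.}
\end{cases}
\]
Then $[g_y=g_{y'}]\in\I$ whenever $y\neq y'$, and $\{g_y\setdef y\in\cantor\}$ is an $\I$-medf.
\end{lem}

\begin{proof}
Put $C_y=C(h,c)$ if $y=\kappa(h,c)$, and $C_y=\emptyset$ if $y$ is not in the range of $\kappa$.

Let $y\neq y'$. We first check that $C_y\cap C_{y'}\in\I$. We may assume $y=\kappa(h,c)$ and $y'=\kappa(h',c')$. If $h\neq h'$, the intersection lies in the finite set $R^h\cap R^{h'}$. If $h=h'$, take incomparable finite $v\subseteq c$ and $v'\subseteq c'$; then
\[
C_y\cap C_{y'}\subseteq(C_y\setminus R^h_v)\cup(C_{y'}\setminus R^h_{v'}),
\]
which is in $\I$ by \eqref{c.located}. Now $[g_y=g_{y'}]$ has only finitely many points outside $C_y\cup C_{y'}$. Its part in $C_y\setminus C_{y'}$ is either empty or contained in $C(h,c)\cap A^h_{y'}$, where $y=\kappa(h,c)$, and so is in $\I$ by \eqref{c.safe}. The same goes for its part in $C_{y'}\setminus C_y$. Hence $[g_y=g_{y'}]\in\I$.

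For maximality, let $h\in\baire$. Suppose first that $R^h\cap A^h_y\notin\I$ for some $y$. If $y=\kappa(h,c)$ for some $c$, then $g_y$ agrees with $h$ on all of $A^h_y$. If not, $C_y\cap R^h$ is finite, so $g_y$ agrees with $h$ on all but finitely many points of $R^h\cap A^h_y$. Either way $[h=g_y]\notin\I$. If there is no such $y$, take $c$ as in \eqref{c.large}; then $g_{\kappa(h,c)}$ agrees with $h$ on $C(h,c)\notin\I$.
\end{proof}

Property \eqref{c.safe} is $\Pi^1_2$ on its face, so we cannot simply test for it. The parameter $c$ will therefore have two tasks: it has to contain a checkable reason for \eqref{c.safe}, and by \eqref{c.located} it dictates where $C(h,c)$ lies.

\section{A family with a Borel definition}\label{s.construction}

Fix a $\Pi^0_1$ set $\mathcal F\subseteq\powerset(\nat)\times\baire$ whose projection is $\I$. For a finite or infinite sequence $s$ of natural numbers let
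\[
\I_s=\{X\setdef(\exists(Y,z)\in\mathcal F)\ X\subseteq Y\wedge(\forall i<\lh(s))\ z(i)\leq s(i)\}.
\]
Each $\I_s$ is a subfamily of $\I$ closed under subsets, and $\I=\I_\emptyset=\bigcup_{d\in\baire}\I_d$. For finite $s$,
\begin{equation}\label{e.union}
\I_{s\conc0}\subseteq\I_{s\conc1}\subseteq\cdots\quad\text{and}\quad\I_s=\bigcup_k\I_{s\conc k}.
\end{equation}
For $d\in\baire$ we have
\begin{equation}\label{e.intersection}
\I_d=\bigcap_n\I_{d\res n}.
\end{equation}
Indeed, if $(Y_n,z_n)$ witnesses $X\in\I_{d\res n}$, then a subsequence of these pairs converges, and the limit witnesses $X\in\I_d$. By K\"onig's lemma, the relation `$X\in\I_d$' is $\Pi^0_1$ in $(X,d)\in\powerset(\nat)\times\baire$.

We shall need to approximate the set $A^h_y\cap B^h(c)$ from above, knowing only an initial segment $u$ of $c$.

\begin{dfn}
For $h\in\baire$, $u\in{}^{<\nat}\Sigma$ and $y\in\cantor$ let
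\[
M^h(u,y)=\big(A^h_y\cap B^h(u)\big)\cup\big(A^h_{y\res\lh(u)}\cap R^h_u\big).
\]
\end{dfn}

These sets have the following properties.
\begin{enumerate}[label=(M\arabic*),ref=M\arabic*]
\item\label{m.mono} If $u\subseteq u'$, then $M^h(u',y)\subseteq M^h(u,y)$. If $u\subseteq c\in{}^\nat\Sigma$, then $A^h_y\cap B^h(c)\subseteq M^h(u,y)$.
\item\label{m.inside} $M^h(u,y)\subseteq B^h(u)\cup R^h_u$ and $M^h(u,y)\subseteq A^h_{y\res\lh(u)}$.
\item\label{m.local} For fixed $h$ and $u$ there is $m$ such that $M^h(u,y)$ depends only on $y\res m$.
\end{enumerate}
Here \eqref{m.mono} follows from Remark~\ref{r.blocks}(ii), \eqref{m.inside} is clear, and \eqref{m.local} holds because $B^h(u)$ is finite.

\medskip

Call $u\in{}^{<\nat}\Sigma$ \emph{complete} if it is empty or ends in $*$. A complete sequence has the form $w_0*w_1*\cdots w_{n-1}*$ for unique binary words $w_i$, and we put
\[
s_u=(\lh(w_0),\dots,\lh(w_{n-1})).
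\]
Likewise, if $c\in{}^\nat\Sigma$ has infinitely many occurrences of $*$, we write $c=w_0*w_1*\cdots$ and define $s_c\in\baire$ by $s_c(i)=\lh(w_i)$. Every other $c\in{}^\nat\Sigma$ is uniquely of the form $u\conc b$ with $u$ complete and $b\in\cantor$.

Fix an arithmetical surjection $\delta\colon\cantor\to\cantor\times\powerset(\nat)\times\baire$. For $b\in\cantor$ let $(b)_k(j)=b(\langle k,j\rangle)$. We say that $b$ \emph{codes} the sequence of triples $(\delta((b)_k))_{k\in\nat}$.

\begin{dfn}[The function $C$]\label{d.C}
Let $h\in\baire$ and $c\in{}^\nat\Sigma$.
\begin{enumerate}[A.]
\item Suppose $*$ occurs infinitely often in $c$. We call $c$ a \emph{certificate of the first kind} for $h$ if
\[
(\forall y\in\cantor)\ A^h_y\cap B^h(c)\in\I_{s_c}.
\]
In this case $C(h,c)=B^h(c)$.
\item Suppose $c=u\conc b$ with $u$ complete and $b\in\cantor$, and let $(y_k,Z_k,d_k)_{k\in\nat}$ be the sequence coded by $b$. We call $c$ a \emph{certificate of the second kind} for $h$ if for all $k$,
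\[
Z_k\in\I_{d_k}\quad\text{and}\quad Z_k\subseteq M^h\big(u\conc(b\res k),\,y_k\big).
\]
In this case let $\bar y$ be the lexicographically least subsequential limit of $(y_k)_k$. Define $k_0<k_1<\cdots$ by choosing each $k_j$ as small as possible subject to $y_{k_j}\res j=\bar y\res j$, and put
\[
C(h,c)=\Big(\bigcup_jZ_{k_j}\Big)\setminus A^h_{\bar y}.
\]
\item If $c$ is not a certificate of either kind for $h$, then $C(h,c)=\emptyset$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{l.easy}
The function $C$ is $\Delta^1_1$ and satisfies \eqref{c.located} and \eqref{c.safe} of Lemma~\ref{l.recipe}.
\end{lem}

\begin{proof}
The condition in clause~A is $\Pi^0_1$ in $h$, $B^h(c)$ and $s_c$. The point $\bar y$ in clause~B is the leftmost branch of the pruned tree of those $t$ which are extended by $y_k$ for infinitely many $k$. So the whole definition is arithmetical in the $\Delta^1_1$ parameter $(Q_k)_k$.

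For certificates of the first kind, \eqref{c.located} follows from Remark~\ref{r.blocks}(ii) and \eqref{c.safe} holds by definition. Let $c$ be a certificate of the second kind, so that each $Z_k$ is in $\I$. By \eqref{m.inside}, each $Z_k$ is contained in $R^h$, and if $v\subseteq c$ and $k\geq\lh(v)$ then $Z_k\subseteq B^h(c)\cup R^h_v$. Hence
\[
C(h,c)\setminus R^h_v\subseteq B^h(v)\cup\bigcup_{k<\lh(v)}Z_k\in\I,
\]
which gives \eqref{c.located}.

Property \eqref{c.safe} is trivial for $y=\bar y$. If $y\neq\bar y$, choose $m$ with $y\res m\neq\bar y\res m$. For $j\geq m$ we have $k_j\geq m$ and $y_{k_j}\res m=\bar y\res m$, so $Z_{k_j}\subseteq A^h_{\bar y\res m}$ by \eqref{m.inside}. Now \eqref{e.tree} gives
\[
C(h,c)\cap A^h_y\subseteq m\cup\bigcup_{j<m}Z_{k_j}\in\I.\qedhere
\]
\end{proof}

It remains to see that there are enough certificates. We try to build one of the first kind, one word at a time. If the attempt gets stuck, the reasons for its failure can be assembled into a certificate of the second kind.

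\begin{lem}\label{l.main}
The function $C$ satisfies \eqref{c.large} of Lemma~\ref{l.recipe}.
\end{lem}

\begin{proof}
Fix $h$ such that $R^h\cap A^h_y\in\I$ for all $y$. We drop the superscript $h$. Call a complete sequence $u$ \emph{good} if
\[
(\forall y\in\cantor)(\forall Z\in\I)\ \big[Z\subseteq M(u,y)\Rightarrow Z\in\I_{s_u}\big].
\]
The empty sequence is good, since $\I_\emptyset=\I$.

\medskip

{\it Case 1: For each good $u$ there is $w\in{}^{<\nat}2$ such that $u\conc w\conc*$ is good.}
By recursion we obtain $c=w_0*w_1*\cdots$ such that each $u_n=w_0*\cdots w_{n-1}*$ is good. Let $y\in\cantor$. The set $A_y\cap B(c)$ is contained in $R\cap A_y$ and so belongs to $\I$. For each $n$ it is contained in $M(u_n,y)$ by \eqref{m.mono}, and so it belongs to $\I_{s_{u_n}}=\I_{s_c\res n}$. By \eqref{e.intersection} it belongs to $\I_{s_c}$. Thus $c$ is a certificate of the first kind, and $C(h,c)=B(c)\notin\I$.

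\medskip

{\it Case 2: There is a good $u$ such that $u\conc w\conc*$ is good for no $w\in{}^{<\nat}2$.}
Put $s=s_u$, and note that $s_{u\conc w\conc*}=s\conc\lh(w)$. For each $w\in{}^{<\nat}2$, the failure of goodness and \eqref{m.mono} let us choose $y^w\in\cantor$, $Z^w\in\I$ and $d^w\in\baire$ with
\[
Z^w\subseteq M(u\conc w,y^w),\qquad Z^w\notin\I_{s\conc\lh(w)},\qquad Z^w\in\I_{d^w}.
\]
Choose $x^w\in\cantor$ with $\delta(x^w)=(y^w,Z^w,d^w)$, and define $b\in\cantor$ by
\[
b(\langle k,j\rangle)=x^{b\res k}(j).
\]
This is a legitimate recursion because $k\leq\langle k,j\rangle$. The sequence $(y_k,Z_k,d_k)_k$ coded by $b$ has $(y^{b\res k},Z^{b\res k},d^{b\res k})$ as its $k$th term. Hence $c=u\conc b$ is a certificate of the second kind, and moreover
\begin{equation}\label{e.escape}
Z_k\notin\I_{s\conc k}\quad\text{for all }k.
\end{equation}

Let $\bar y$ and $(k_j)_j$ be as in Definition~\ref{d.C}. By \eqref{m.local} there is $j_0$ such that $M(u,y_{k_j})=M(u,\bar y)$ for all $j\geq j_0$. By \eqref{m.mono},
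\[
X:=\bigcup_{j\geq j_0}Z_{k_j}\subseteq M(u,\bar y).
\]
Suppose $X\in\I$. Since $u$ is good, $X\in\I_s$. By \eqref{e.union}, $X\in\I_{s\conc k}$ for all large $k$, and therefore $Z_{k_j}\in\I_{s\conc k_j}$ for all large $j$. This contradicts \eqref{e.escape}, so $X\notin\I$. Finally $X\cap A_{\bar y}\subseteq R\cap A_{\bar y}\in\I$, so the subset $X\setminus A_{\bar y}$ of $C(h,c)$ is not in $\I$.
\end{proof}

\begin{cor}\label{c.borel}
For every $\Sigma^1_1$ ideal $\I$ there is a $\Delta^1_1$ map $y\mapsto g_y$ from $\cantor$ onto an $\I$-medf such that $[g_y=g_{y'}]\in\I$ whenever $y\neq y'$.
\end{cor}

\begin{proof}
Combine Lemmas~\ref{l.recipe}, \ref{l.easy} and~\ref{l.main}, noting that the range and the inverse of $\kappa$ are arithmetical.
\end{proof}

\section{Mangling the family into a closed one}\label{s.mangling}

Maximality can be achieved on any set outside the ideal. This leaves the remaining coordinates free to carry a witness for membership in the family.

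\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\I$ be a $\Sigma^1_1$ ideal, and choose $i\in\{0,1\}$ with $\{2n+i\setdef n\in\nat\}\notin\I$. Then
\[
\I'=\big\{X\setdef\{2n+i\setdef n\in X\}\in\I\big\}
\]
is a $\Sigma^1_1$ ideal. Let $y\mapsto g_y$ be given by Corollary~\ref{c.borel} for $\I'$. By \eqref{f.injective} there are a $\Pi^0_1$ set $D\subseteq\baire$ and a recursive map $\pi=(\pi_0,\pi_1)$ on $\baire$ which sends $D$ bijectively onto $\{(y,g_y)\setdef y\in\cantor\}$. For $z\in\baire$ define $\hat z\in\baire$ by
\[
\hat z(2n+i)=\pi_1(z)(n),\qquad\hat z(2n+1-i)=\#(z\res(n+1)),
\]
and let $\E=\{\hat z\setdef z\in D\}$.

If $z,z'\in D$ are distinct, then $\pi_0(z)\neq\pi_0(z')$, so $[\pi_1(z)=\pi_1(z')]\in\I'$. Also $\hat z$ and $\hat z'$ agree at only finitely many points of the form $2n+1-i$. Thus $[\hat z=\hat z']\in\I$. Given $h\in\baire$, there is $z\in D$ such that $\pi_1(z)$ agrees with $n\mapsto h(2n+i)$ on a set outside $\I'$, and then $[h=\hat z]\notin\I$. So $\E$ is an $\I$-\emph{medf}.

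For $f\in\baire$ let $z_f(n)$ be the last entry of the sequence $\#^{-1}(f(2n+1-i))$, or $0$ if that sequence is empty. The maps $f\mapsto z_f$ and $z\mapsto\hat z$ are total and recursive, and
\[
f\in\E\iff z_f\in D\wedge f=\widehat{z_f}.
\]
Hence $\E$ is $\Pi^0_1$. The entire argument relativizes to any real.
\end{proof}

\section{A coanalytic ideal with no analytic family}\label{s.coanalytic}

The obstruction we use is that the members of a family can be glued together along a partition.

\begin{lem}\label{l.obstruction}
Let $\I$ be an ideal. Suppose that for each analytic $\mathcal A\subseteq\I$ there is a partition $(L_j)_{j\in\nat}$ of $\nat$ such that $X\in\I$ whenever $X\cap L_j\in\mathcal A$ for all but at most one $j$. Then there is no analytic $\I$-medf.
\end{lem}

\begin{proof}
Let $\E$ be analytic and $\I$-eventually different. If $\E$ is finite it is not maximal, so assume that it has distinct members $f_j$, $j\in\nat$. The family
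\[
\mathcal A=\{X\setdef(\exists f,g\in\E)\ f\neq g\wedge X\subseteq[f=g]\}
\]
is an analytic subset of $\I$. Take a partition $(L_j)_j$ for $\mathcal A$, and let $h$ agree with $f_j$ on $L_j$ for each $j$. If $g\in\E$, then $[h=g]\cap L_j\in\mathcal A$ for each $j$ with $f_j\neq g$. So $[h=g]\in\I$ for all $g\in\E$, and $\E$ is not maximal.
\end{proof}

To obtain such an ideal we iterate the Fubini product with $\Fin$ through all countable ordinals, in the manner of Kat\v etov's ideals $\Fin^\alpha$, but on a single countable set. The coordinates come from a version of Hausdorff's independent family. We start the iteration from a density ideal; this is what will keep the union coanalytic.

Let $\Omega_n$ be the set of functions from ${}^n2$ to $\nat$, and let $\Omega=\bigcup_n\Omega_n$. We identify the countable set $\Omega$ with $\nat$ by any bijection. Let $\mu_n$ be the probability measure on $\Omega_n$ under which the values $a(t)$, $t\in{}^n2$, are independent and equal $j$ with probability $2^{-j-1}$. For $X\subseteq\Omega$ write $\mu_n(X)$ for $\mu_n(X\cap\Omega_n)$.

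A \emph{pattern} is a finite partial function from $\cantor$ to $\nat$. For a pattern $p$ let
\[
\Omega_p=\bigcup_n\{a\in\Omega_n\setdef(\forall x\in\dom p)\ a(x\res n)=p(x)\}.
\]
For all large $n$, $\mu_n(\Omega_p)$ equals $\theta(p):=\prod_{x\in\dom p}2^{-p(x)-1}>0$.

Let $\WO\subseteq\cantor$ be the set of codes for well-orderings of subsets of $\nat$. Let $|x|$ be the order type coded by $x\in\WO$, and put $|x|=\omega_1$ for $x\notin\WO$. Recall that $\WO$ is not analytic, and that the relations `$x\in\WO\wedge|x|<|z|$' and `$x\in\WO\wedge|x|\leq|z|$' are coanalytic \cite[\S34]{K}. For $\alpha<\omega_1$ put
\[
W_\alpha=\{x\in\WO\setdef|x|=\alpha\},\qquad W_{\geq\alpha}=\{x\in\WO\setdef|x|\geq\alpha\}.
\]

\begin{dfn}
Define $\J_\alpha\subseteq\powerset(\Omega)$ for $\alpha\leq\omega_1$ as follows.
\begin{enumerate}[A.]
\item $\J_0=\{X\setdef\lim_n\mu_n(X)=0\}$.
\item $X\in\J_{\alpha+1}$ if and only if there are a finite $F\subseteq W_\alpha$ and $m\in\nat$ such that $X\cap\Omega_q\in\J_\alpha$ for every $q\colon F\to\nat\setminus m$. We then call $(F,m)$ a \emph{witness} for $X\in\J_{\alpha+1}$.
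\item $\J_\lambda=\bigcup_{\alpha<\lambda}\J_\alpha$ for limit $\lambda$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{l.ideal}
The $\J_\alpha$, $\alpha\leq\omega_1$, form an increasing sequence of ideals.
\end{lem}

\begin{proof}
Taking $F=\emptyset$ shows $\J_\alpha\subseteq\J_{\alpha+1}$. By induction each $\J_\alpha$ contains the finite sets and is closed under subsets and finite unions: if $(F,m)$ and $(F',m')$ are witnesses for $X$ and $X'$, then $(F\cup F',\max(m,m'))$ is one for $X\cup X'$.

For properness we show by induction on $\alpha<\omega_1$ that $\Omega_p\notin\J_\alpha$ whenever $\dom p\subseteq W_{\geq\alpha}$. The cases of $0$ and of limits are clear. Suppose $\dom p\subseteq W_{\geq\alpha+1}$, and let $F\subseteq W_\alpha$ be finite. For any $q\colon F\to\nat$, the union $p\cup q$ is a pattern with domain contained in $W_{\geq\alpha}$. So $\Omega_p\cap\Omega_q=\Omega_{p\cup q}\notin\J_\alpha$, and there is no witness for $\Omega_p\in\J_{\alpha+1}$.
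\end{proof}

As it stands, the definition of $\J_{\omega_1}$ involves existential quantifiers over $\WO$. We now show that for a given $X$ only countably many coordinates matter. Call a pattern $p$ \emph{$X$-null} if $X\cap\Omega_p\in\J_0$. Every extension of an $X$-null pattern is $X$-null.

\begin{lem}\label{l.support}
There are Borel maps $x_i\colon\powerset(\Omega)\to\cantor$, $i\in\nat$, such that for all $X\subseteq\Omega$ the set $S=S_X:=\{x_i(X)\setdef i\in\nat\}$ has the following properties for every $\alpha<\omega_1$.
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{i.restrict} If $\dom p\subseteq W_{\geq\alpha}$ and $X\cap\Omega_p\in\J_\alpha$, then $X\cap\Omega_{p\res S}\in\J_\alpha$.
\item\label{i.witness} If $\dom p\subseteq W_{\geq\alpha+1}$ and $(F,m)$ is a witness for $X\cap\Omega_p\in\J_{\alpha+1}$, then $(F\cap S,m)$ is a witness for $X\cap\Omega_{p\res S}\in\J_{\alpha+1}$.
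\end{enumerate}
\end{lem}

\begin{proof}
We claim that only countably many $X$-null patterns are minimal under inclusion. Suppose not. By the $\Delta$-system lemma and thinning out, there are minimal $X$-null patterns $p_i=r\cup q_i$, $i\in\nat$, where the $q_i$ are nonempty, the domains of $r,q_0,q_1,\dots$ are pairwise disjoint, and $\theta(q_i)$ has a constant value $\theta>0$. Fix $k$. For large $n$ the sets $\Omega_{q_i}\cap\Omega_n$, $i<k$, are $\mu_n$-independent and have measure $\theta$. Hence
\[
\mu_n(X\cap\Omega_r)\leq\sum_{i<k}\mu_n(X\cap\Omega_{p_i})+(1-\theta)^k.
\]
Letting first $n$ and then $k$ tend to infinity, we see that $r$ is $X$-null. This contradicts the minimality of $p_0$.

The set of pairs $(X,p)$ such that $p$ is a minimal $X$-null pattern is thus a Borel set with countable sections. By the Lusin--Novikov theorem \cite[18.10]{K}, there are Borel maps $x_i$ such that $S_X$ contains the domain of every minimal $X$-null pattern.

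We prove \eqref{i.restrict} and \eqref{i.witness} by induction. For $\alpha=0$, \eqref{i.restrict} holds since every $X$-null pattern extends a minimal one. At limits \eqref{i.restrict} is immediate, and \eqref{i.witness} for $\alpha$ implies \eqref{i.restrict} for $\alpha+1$. It remains to derive \eqref{i.witness} for $\alpha$ from \eqref{i.restrict} for $\alpha$. Given $q'\colon F\cap S\to\nat\setminus m$, extend it to $q\colon F\to\nat\setminus m$. Then $p\cup q$ is a pattern with domain contained in $W_{\geq\alpha}$, and $X\cap\Omega_{p\cup q}\in\J_\alpha$. By \eqref{i.restrict}, $X\cap\Omega_{p\res S}\cap\Omega_{q'}\in\J_\alpha$, as required.
\end{proof}

\begin{lem}\label{l.analytic}
The set $\{(X,z)\in\powerset(\Omega)\times\cantor\setdef X\notin\J_{|z|}\}$ is analytic.
\end{lem}

\begin{proof}
Given $X$ and $z$, write $S=S_X$. For a pattern $p$ let
\[
\rho(p)=\min\big(\{|z|\}\cup\{|x|\setdef x\in\dom p\}\big).
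\]
We claim that $X\notin\J_{|z|}$ if and only if there is a set $T$ of patterns with domains contained in $S$ such that
\begin{enumerate}[label=(\Roman*),ref=\Roman*]
\item\label{t.root} $\emptyset\in T$, and no member of $T$ is $X$-null;
\item\label{t.extend} for all $p\in T$, all $m\in\nat$ and all nonempty finite $F\subseteq S$: if $F\subseteq W_\alpha$ for some $\alpha<\rho(p)$, then $p\cup q\in T$ for some $q\colon F\to\nat\setminus m$.
\end{enumerate}
This suffices. Indeed, by way of the Borel enumeration $(x_i(X))_i$ of $S$, the set $T$ is coded by a real, and the quantifiers over $p$, $F$ and $q$ become number quantifiers. Condition \eqref{t.root} is Borel. The hypothesis `$F\subseteq W_\alpha$ for some $\alpha<\rho(p)$' says that for all $x,x'\in F$ and $x''\in\dom p\cup\{z\}$ we have $x\in\WO$, $|x|\leq|x'|$ and $|x|<|x''|$. This is coanalytic, so \eqref{t.extend} is analytic.

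Suppose $X\notin\J_{|z|}$, and let $T$ consist of the $p$ with $\dom p\subseteq S$ and $X\cap\Omega_p\notin\J_{\rho(p)}$. Clearly \eqref{t.root} holds. Given $p$, $m$, $F$ and $\alpha$ as in \eqref{t.extend}, we have $X\cap\Omega_p\notin\J_{\alpha+1}$. So $X\cap\Omega_{p\cup q}\notin\J_\alpha$ for some $q\colon F\to\nat\setminus m$. As $\rho(p\cup q)=\alpha$, this means $p\cup q\in T$.

Conversely, let $T$ satisfy \eqref{t.root} and \eqref{t.extend}. We show by induction on $\alpha<\omega_1$ that
\[
X\cap\Omega_p\notin\J_\alpha\quad\text{for all $p\in T$ with $\dom p\subseteq\WO$ and $\alpha\leq\rho(p)$.}
\]
For $\alpha=0$ this is \eqref{t.root}, and limits are trivial. Suppose $p\in T$, $\dom p\subseteq\WO$, $\alpha+1\leq\rho(p)$ and $X\cap\Omega_p\in\J_{\alpha+1}$. By Lemma~\ref{l.support}\eqref{i.witness} there is a witness $(F,m)$ with $F\subseteq S$. By the inductive hypothesis $F\neq\emptyset$. So \eqref{t.extend} gives $q\colon F\to\nat\setminus m$ with $p\cup q\in T$. Then $\rho(p\cup q)=\alpha$ and $X\cap\Omega_{p\cup q}\in\J_\alpha$, contrary to the inductive hypothesis. This completes the induction, and taking $p=\emptyset$ gives $X\notin\J_{|z|}$.
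\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.coanalytic}]
Let $\I=\J_{\omega_1}$. This is an ideal by Lemma~\ref{l.ideal}, and it is coanalytic by Lemma~\ref{l.analytic} applied to a fixed $z\notin\WO$.

Let $\mathcal A\subseteq\I$ be analytic. Then $\mathcal A\subseteq\J_\alpha$ for some $\alpha<\omega_1$. For otherwise
\[
z\in\WO\iff(\exists X\in\mathcal A)\ X\notin\J_{|z|},
\]
and $\WO$ would be analytic by Lemma~\ref{l.analytic}. Pick $x\in W_\alpha$ and let $L_j=\Omega_{\{(x,j)\}}$. These sets partition $\Omega$. If $X\cap L_j\in\mathcal A$ for all but at most one $j$, then $(\{x\},m)$ is a witness for $X\in\J_{\alpha+1}$ as soon as $m$ is large enough. So Lemma~\ref{l.obstruction} applies, and there is no analytic $\I$-\emph{medf}.
\end{proof}

\end{document}
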